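\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{{\rm e}}
\renewcommand{\d}{{\rm d}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\vF}{\mathcal{F}}
\newcommand{\vG}{\mathcal{G}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{remarks*}{Remarks}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Navier-Stokes analyticity by a differential inequality]{Analyticity radii for the Navier-Stokes equations by an integrable differential inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the large time analyticity estimate of Herbst and Skibsted for the Navier-Stokes equations. One weighted energy estimate leads to a scalar differential inequality that can be integrated exactly. The same inequality gives their small time estimate. Both results come out slightly sharpened.
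\end{abstract}

\maketitle

\section{Introduction}

Consider an incompressible fluid in $\R^3$ whose velocity $u=u(t,x)$ and pressure $p=p(t,x)$ satisfy
\begin{equation*}
\partial_tu+(u\cdot\nabla)u+\nabla p=\triangle u,\qquad \nabla\cdot u=0.
\end{equation*}
Let $P$ be the Leray projection, that is, the orthogonal projection of $L^2$ onto divergence free fields, and let $A=\sqrt{-\triangle}$. Applying $P$ gives
\begin{equation}\label{eq:NS}
u'=-A^2u-P(u\cdot\nabla)u,\qquad u=Pu.
\end{equation}
We use the class of solutions of Herbst and Skibsted \cite{HS}. The $L^2$ norm is written $\|\cdot\|$.

\begin{defn}
Let $r\geq1/2$, and let $I=\,]0,T]$ or $I=\,]0,\infty[$. A \emph{strong $H^r$ solution on $I$} is a function $u\in C(I\cup\{0\},PH^r)$ such that
\begin{enumerate}[(1)]
\item $A^{5/4}u\in C(I,L^2)$, and $t^{3/8}\|A^{5/4}u(t)\|\to0$ as $t\to0$,
\item $u\in C^1(I,\mathcal S')$ in the weak* sense, and \eqref{eq:NS} holds on $I$.
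\end{enumerate}
For $I=\,]0,\infty[$ the set of these solutions is called $\vG_r$.
\end{defn}

The \emph{analyticity radius} of $f\in L^2$ is
\begin{equation*}
\rad(f)=\sup\{R\geq0\,|\ \e^{RA}f\in L^2\}.
\end{equation*}
See \cite[Subsection 1.1]{HS} for its description by analytic continuation.

\subsection{Results on the growth of the analyticity radius}

Our main purpose is a simple proof of \cite[Theorem 1.2]{HS}. That theorem consists of \eqref{eq:large2} and \eqref{eq:large3} below.

\begin{thm}\label{thm:large}
Let $r\geq1/2$, $u\in\vG_r$ and $\sigma\geq0$, and assume that
\begin{equation}\label{eq:decay}
\|u(t)\|=O(t^{-\sigma/2})\quad\text{as }t\to\infty.
\end{equation}
Fix $\epsilon\in\,]0,1]$ and put $R(t)=\sqrt{(1-\epsilon)(2\sigma+1)\,t\ln t}$. There are $t_0>1$ and $C>0$ such that
\begin{equation}\label{eq:large1}
\|\e^{R(t)A}u(t)\|\leq C(\ln t)^{(\sigma+1)/2}\,t^{1/4-\epsilon(2\sigma+1)/4}\quad\text{for }t\geq t_0.
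\end{equation}
Hence for each $\tilde\epsilon\in[0,\epsilon[$ there is $\tilde C>0$ such that
\begin{equation}\label{eq:large2}
\|\e^{R(t)A}u(t)\|\leq\tilde C\,t^{1/4-\tilde\epsilon(2\sigma+1)/4}\quad\text{for }t\geq t_0,
\end{equation}
and
\begin{equation}\label{eq:large3}
\liminf_{t\to\infty}\frac{\rad(u(t))}{\sqrt{t\ln t}}\geq\sqrt{2\sigma+1}.
\end{equation}
\end{thm}

A variant of the argument treats small times.

\begin{thm}\label{thm:small}
Let $r\in\,]1/2,3/2[$, and let $u$ be a strong $H^r$ solution on $I$ with $u(0)=u_0$. There is $t_0\in\,]0,1[$, depending only on $r$ and $\|u_0\|_{H^r}$, such that
\begin{equation}\label{eq:small}
\|\e^{\lambda\sqrt tA}u(t)\|_{H^r}\leq14\,\e^{\lambda^2/4}\|u_0\|_{H^r}
\end{equation}
whenever $t\in I$, $t\leq t_0$ and $0\leq\lambda\leq\sqrt{(2r-1)|\ln t|}$. In particular
\begin{equation*}
\liminf_{t\to0}\frac{\rad(u(t))}{\sqrt{t|\ln t|}}\geq\sqrt{2r-1}.
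\end{equation*}
\end{thm}

\begin{remarks*}
\begin{enumerate}[1)]
\item For $\lambda^2=(2r-1-\epsilon)|\ln t|$ we have $\e^{\lambda^2/4}=t^{1/4+\epsilon/4-r/2}$, so \eqref{eq:small} gives \cite[Theorem 1.3]{HS}. Here the constants are independent of $\epsilon$, and $\epsilon=0$ is allowed. Li and Zhang \cite{LZ} have a finer small time bound on the radius, valid for all $r>1/2$, with a longer proof.
\item The stability results of \cite{HS} are a separate subject and are not treated here.
\end{enumerate}
\end{remarks*}

\subsection{Discussion of the method and of earlier work}

In \cite{HS} the solution is reconstructed as a fixed point in exponentially weighted spaces and identified with the given one by uniqueness. Further weighted estimates turn \eqref{eq:decay} into decay in $\dot H^{1/2}$. The shortest later approach known to us is that of Chemin, Gallagher and Zhang \cite{CGZ}. They estimate Duhamel's formula for a frequency truncated system in a Kato space, setting aside a small fixed fraction of the viscosity for the nonlinear term. For large times they state the conclusion $\rad(u(t))/\sqrt t\to\infty$.

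We instead differentiate one weighted $\dot H^{1/2}$ norm $y$ of the given solution. The nonlinear term costs a fraction $Ky$ of the viscosity, with $K$ an absolute constant. If this fraction is kept as it is, and not replaced by a constant, the result is
\begin{equation*}
(y\e^{-Ky})'\leq\tfrac{\beta^2}4\,y\e^{-Ky}\quad\text{while }Ky<1,
\end{equation*}
where $\beta$ is the speed at which the radius in the weight grows. Thus $y\e^{-Ky}$ obeys the same bound as for the heat equation. No fixed point, uniqueness theorem, space-time norm or approximating equation is needed, and no constant has to be recovered by a limit. Theorem \ref{thm:large} then follows from the energy identity.

We have not found this exact integration in the literature, but the ingredients around it are known. Energy estimates with a linearly growing exponential weight are due to Foias and Temam \cite{FT}; see \cite{OT} for their use in decay problems. The speed $\beta$ is optimized in \cite{DT,BF,BHT}. The closest of these is \cite{BHT}, where half of the viscosity is given up and the growth rate is $\beta^2/2$. The theorems above need the rate $\beta^2/4$. From \cite{HS} we take the ideas of tuning the weight to the final time, starting at a small fraction of that time, and selecting a good time by the energy identity. Completing the square and passing to $|\hat u|$ are as in \cite{CGZ}. The frequency splitting \eqref{eq:split} is used in \cite{HS,BHT}, and truncating an exponential weight is a standard device.

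We write $\vF f=\hat f$ for the unitary Fourier transform and $\langle\cdot,\cdot\rangle$ for the $L^2$ inner product. We quote only two textbook facts (see for example \cite{BCD}). One is Sobolev's inequality on $\R^3$,
\begin{equation}\label{eq:sob}
\|f\|_{L^{6/(3-2s)}}\leq S_s\|A^sf\|,\qquad0<s<3/2.
\end{equation}
The other is that multiplication $H^k\times H^l\to H^l$ is bounded for $k>3/2$ and $0\leq l\leq k$. Interpolation between the norms $\|A^sf\|$ is H\"older's inequality in Fourier space.

\section{Differential inequality}

\subsection{Smoothness and energy identity}
The following well-known lemma justifies our differentiations.

\begin{lemma}\label{lem:smooth}
A strong solution on $I$ belongs to $C^1(I,H^k)$ for every $k$, and
\begin{equation}\label{eq:energy}
\tfrac{\d}{\d t}\|u\|^2=-2\|Au\|^2.
\end{equation}
\end{lemma}

\begin{proof}
Put $g=P(u\cdot\nabla)u$. By \eqref{eq:sob}, $H^{5/4}\subset L^{12}$ and $H^{1/4}\subset L^{12/5}$, so $g\in C(I,L^2)$. Hence $u\in C^1(I,H^{-1})$, and for $a<t$ in $I$
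\begin{equation*}
u(t)=\e^{-(t-a)A^2}u(a)-\int_a^t\e^{-(t-s)A^2}g(s)\,\d s.
\end{equation*}
The norm of $\e^{-sA^2}:H^k\to H^{k+7/4}$ is at most $C(1+s^{-7/8})$. So if $g\in C(I,H^k)$ with $k\geq0$, then $u\in C(I,H^{k+7/4})$, and therefore $g\in C(I,H^{k+3/4})$. Iteration and \eqref{eq:NS} give the first claim. The second holds because $\langle u,g\rangle=\frac12\int u\cdot\nabla|u|^2\,\d x=0$.
\end{proof}

\subsection{Weighted estimate in $\dot H^{1/2}$}
Let $K=S_{1/2}^3$.

\begin{prop}\label{prop:key}
Let $u$ be a strong solution on $I$, let $0\leq a<t\in I$ and $R\geq0$, and put
\begin{equation*}
m=\exp\Big(\frac{R^2}{4(t-a)}\Big)\,\|A^{1/2}u(a)\|.
\end{equation*}
If $\e Km<1$, then $\|A^{1/2}\e^{RA}u(t)\|\leq\e m$.
\end{prop}

\begin{proof}
Put $\beta=R/(t-a)$ and fix $N>0$. For $s\in[a,t]$ let
\begin{equation*}
W=\e^{\beta(s-a)\min(A,N)},\qquad v=Wu,\qquad y=\|A^{1/2}v\|,\qquad D=\|A^{3/2}v\|.
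\end{equation*}
The multiplier $W$ is bounded. So $y^2$ is continuous on $[a,t]$ and, by Lemma \ref{lem:smooth}, is $C^1$ on $]a,t]$. From \eqref{eq:NS} and $\langle Av,\min(A,N)v\rangle\leq\|Av\|^2\leq yD$ we get
\begin{equation*}
\tfrac12(y^2)'\leq\beta yD-D^2+|\langle Av,WP(u\cdot\nabla)u\rangle|.
\end{equation*}

Define a scalar function $f$ by $\hat f=|\hat v|$. Since $\min(|\xi|,N)$ is subadditive, the symbol of $W$ satisfies $W(\xi)\leq W(\xi-\eta)W(\eta)$. The symbol of $P$ has norm one. Therefore
\begin{equation*}
|\vF(WP(u\cdot\nabla)u)(\xi)|\leq(2\pi)^{-3/2}\int\hat f(\xi-\eta)\,|\eta|\hat f(\eta)\,\d\eta=\vF(fAf)(\xi).
\end{equation*}
By Plancherel's theorem, H\"older's inequality and \eqref{eq:sob},
\begin{equation*}
|\langle Av,WP(u\cdot\nabla)u\rangle|\leq\langle Af,fAf\rangle\leq\|f\|_{L^3}\|Af\|_{L^3}^2\leq KyD^2.
\end{equation*}
We have shown that
\begin{equation}\label{eq:diff}
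\tfrac12(y^2)'\leq\beta yD-(1-Ky)D^2.
\end{equation}
Maximizing over $D$ gives
\begin{equation}\label{eq:ode}
(1-Ky)(y^2)'\leq\tfrac{\beta^2}2\,y^2\quad\text{whenever }Ky<1.
\end{equation}

The function $x\mapsto x\e^{-2K\sqrt x}$ is $C^1$ on $[0,\infty[$, with derivative $(1-K\sqrt x)\e^{-2K\sqrt x}$. So \eqref{eq:ode} says that
\begin{equation*}
(y^2\e^{-2Ky})'\leq\tfrac{\beta^2}2\,y^2\e^{-2Ky}.
\end{equation*}
Consequently, if $a<s\leq t$ and $Ky<1$ on $[a,s[$, then
\begin{equation*}
y(s)\leq\e^{Ky(s)}\,\e^{\beta^2(s-a)/4}\,y(a)\leq\e m<1/K.
\end{equation*}
Since $Ky(a)<1$, there can be no first time at which $Ky=1$. Thus $y(t)\leq\e m$. Now let $N\to\infty$ and use monotone convergence.
\end{proof}

\section{Analyticity bounds for large times}

\subsection{Proof of Theorem \ref{thm:large}}\label{sub:proof}
Write $\mu=2\sigma+1$ and $R=R(t)$. Let $t$ be large, with $\ln t\geq4$, and put $\tau=t/\ln t$. The constants $C$ are independent of $t$.

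By \eqref{eq:energy}, $\|u\|$ is nonincreasing and $\int_\tau^{2\tau}\|Au\|^2\,\d s\leq\|u(\tau)\|^2$. Hence $\|Au(a)\|\leq\tau^{-1/2}\|u(\tau)\|$ for some $a\in[\tau,2\tau]$. By \eqref{eq:decay},
\begin{equation}\label{eq:start}
\|A^{1/2}u(a)\|\leq\|u(a)\|^{1/2}\|Au(a)\|^{1/2}\leq C\tau^{-\mu/4}.
\end{equation}
Moreover
\begin{equation}\label{eq:ratio}
\frac t{t-a}\leq\frac1{1-2/\ln t}\leq1+\frac4{\ln t},
\end{equation}
so $R^2/(4(t-a))\leq\frac14(1-\epsilon)\mu\ln t+\mu$. The number $m$ of Proposition \ref{prop:key} therefore satisfies
\begin{equation*}
m\leq C(\ln t)^{\mu/4}\,t^{-\epsilon\mu/4}.
\end{equation*}
This tends to zero, so for large $t$ the proposition gives $\|A^{1/2}\e^{RA}u(t)\|\leq\e m$. Since $\e^x\leq\e+x^{1/2}\e^x$ for $x\geq0$,
\begin{align}
\|\e^{RA}u(t)\|&\leq\e\|u(t)\|+R^{1/2}\|A^{1/2}\e^{RA}u(t)\|\label{eq:split}\\
&\leq Ct^{1/4-\mu/4}+C(\ln t)^{(\mu+1)/4}\,t^{1/4-\epsilon\mu/4}.\nonumber
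\end{align}
This proves \eqref{eq:large1}, and hence \eqref{eq:large2}. It also shows that $\rad(u(t))\geq R(t)$ for large $t$, and \eqref{eq:large3} follows since $\epsilon$ is arbitrary. \qed

\subsection{Discussion}
The following complements are not needed for the theorems.

\begin{enumerate}[1)]
\item Take $R^2=\mu t(\ln\tau-c)$ in the proof above, with $c>0$ fixed. Then \eqref{eq:start} and \eqref{eq:ratio} give $m\leq C\e^{-\mu c/4}$ with $C$ independent of $c$. So for a suitable $c$ and all large $t$,
\begin{equation*}
\rad(u(t))^2\geq(2\sigma+1)\,t\,(\ln t-\ln\ln t-c).
\end{equation*}

\item As in \cite{HS}, one may consider $u'=-A^2u-P(Mu\cdot\nabla)u$, where $M$ is a real matrix and $P$ is any Fourier multiplier by orthogonal projections. The smoothness statement and Proposition \ref{prop:key} remain true, with $K=\|M\|S_{1/2}^3$. The energy identity may fail, but for small solutions Nash's argument \cite{Na} replaces it.

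Indeed, let $y=\|A^{1/2}u\|$. Suppose that $Ky\leq1/2$ at some time and that \eqref{eq:decay} holds with $\sigma>-1/2$. By \eqref{eq:diff} with $\beta=0$, $y$ is nonincreasing from that time on, and
\begin{equation*}
(y^2)'\leq-\|A^{3/2}u\|^2\leq-y^6/\|u\|^4
\end{equation*}
as long as $y>0$. Thus $(y^{-4})'\geq2\|u\|^{-4}\geq t^{2\sigma}/C$ for large $t$, and $y=O(t^{-\mu/4})$. This is \eqref{eq:start}, so the conclusions of Theorem \ref{thm:large} hold; compare \cite[Theorem 6.1]{HS}.

\item The case $M=P=I$ is the vector Burgers equation. For it, \cite[Subsections 3.4 and 6.2]{HS} gives a solution with $\sigma=5/2$ for which \eqref{eq:large3} is an equality and \eqref{eq:large2} fails at $\tilde\epsilon=\epsilon\in\,]0,1[$. So in the generality of 2) the logarithmic factor in \eqref{eq:large1} cannot be dropped.
\end{enumerate}

\section{Analyticity bounds for small times}

In this section $r\in\,]1/2,3/2[$ and $\theta=r-1/2$.

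\subsection{Weighted estimate in $\dot H^r$}

\begin{prop}\label{prop:r}
There is $K_r>0$ with the following property. Let $u$ be a strong $H^r$ solution on $I$, let $t\in I$ and $R>0$, and put $m=\e^{R^2/(4t)}\|A^ru(0)\|$. If $\e K_r(t/R)^\theta m<1$, then $\|A^r\e^{RA}u(t)\|\leq\e m$.
\end{prop}

\begin{proof}
Define $\beta$, $W$, $v$ and $f$ as in the proof of Proposition \ref{prop:key}, with $a=0$. This time let $y=\|A^rv\|$ and $D=\|A^{r+1}v\|$. As before,
\begin{equation*}
\tfrac12(y^2)'\leq\beta yD-D^2+D\,\|A^{r-1}WP(u\cdot\nabla)u\|.
\end{equation*}
Using $(u\cdot\nabla)u=\nabla\cdot(u\otimes u)$ and $|\xi|^r\leq2^r(|\xi-\eta|^r+|\eta|^r)$, we get
\begin{equation*}
|\xi|^{r-1}|\vF(WP(u\cdot\nabla)u)|\leq(2\pi)^{-3/2}|\xi|^r(\hat f*\hat f)\leq2^{r+1}\vF(fA^rf).
\end{equation*}
By H\"older's inequality, \eqref{eq:sob} and interpolation,
\begin{equation*}
2^{r+1}\|fA^rf\|\leq2^{r+1}\|f\|_{L^{6/(3-2r)}}\|A^rf\|_{L^{3/r}}\leq C_r\,y\,\|A^{3/2}f\|\leq C_r\,y^{1+\theta}D^{1-\theta}.
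\end{equation*}
Put $z=C_r\beta^{-\theta}y$. The last expression equals $z(\beta y)^\theta D^{1-\theta}$, which is at most $z(\beta y+D)$. Hence, when $3z<1$,
\begin{equation*}
\tfrac12(y^2)'\leq(1+z)\beta yD-(1-z)D^2\leq\frac{(1+z)^2\beta^2y^2}{4(1-z)}\leq\frac{\beta^2y^2}{4(1-3z)},
\end{equation*}
because $(1+z)^2(1-3z)\leq1-z$. This is \eqref{eq:ode} with $K$ replaced by $K_r(t/R)^\theta$, where $K_r=3C_r$. The last paragraph of the proof of Proposition \ref{prop:key} now applies without change.
\end{proof}

\subsection{Proof of Theorem \ref{thm:small}}
Put $\Lambda=\sqrt{2\theta|\ln t|}$, and let $t<1$ be so small that $1\leq\Lambda\leq t^{-1/2}$. Suppose first that $\lambda\in[1,\Lambda]$, and let $R=\lambda\sqrt t$. The function $\lambda^{-\theta}\e^{\lambda^2/4}$ is convex, so
\begin{equation*}
(t/R)^\theta\e^{R^2/(4t)}=t^{\theta/2}\lambda^{-\theta}\e^{\lambda^2/4}\leq\max\big(\e^{1/4}t^{\theta/2},\Lambda^{-\theta}\big).
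\end{equation*}
The right hand side tends to zero with $t$. Thus Proposition \ref{prop:r} applies for all $t\in I$ with $t\leq t_0(r,\|u_0\|_{H^r})$.

Since $R\leq1$, we have $(1+|\xi|^2)^{r/2}\e^{R|\xi|}\leq2\e+2|\xi|^r\e^{R|\xi|}$. Also $\|u(t)\|\leq\|u_0\|$ by \eqref{eq:energy}. Therefore
\begin{equation*}
\|\e^{RA}u(t)\|_{H^r}\leq2\e\|u_0\|+2\e m\leq4\e^{1+\lambda^2/4}\|u_0\|_{H^r}.
\end{equation*}
For $\lambda\in[0,1[$ use the bound for $\lambda=1$. As $4\e^{5/4}<14$, this proves \eqref{eq:small}. The choice $\lambda=\Lambda$ gives the bound on the radius. \qed

\end{document}
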